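\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Vr}{V_{\mathrm{reg}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tph}{\widetilde\varphi}

\begin{document}

\title[Moment Conditions along Walls]
{Moment Conditions along Walls and Range Theorems for Radon Transforms of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

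\begin{abstract}
Let $V$ be an orthogonal representation of a compact Lie group $K$, let $\Sigma\subset V$ be a generalized section, and let $\cR$ be the Radon transform over the planes $k(x+\Sigma^\perp)$. We prove that the range of $\cR$ on the Schwartz space is described by the classical moment conditions, imposed transversally to the codimension one strata of $V/K$. No further condition arises from the deeper strata, and the usual moment conditions at the origin are in general insufficient. This determines the Schwartz range of the flat horocycle transform for every symmetric space of noncompact type. It also gives explicit range conditions for the Radon transform on real, complex and quaternionic matrices. We add a version of finite order, a range theorem for compactly supported functions, and a range theorem for overdetermined families.
\end{abstract}

\maketitle

\section{Introduction.}

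In this paper, we determine the range on the Schwartz space of the Radon transforms attached to orthogonal representations of compact Lie groups. The aim is to find what replaces the moment conditions of the hyperplane transform when the family of planes has higher rank.

Let a compact Lie group $K$ act orthogonally on a Euclidean space $V$ of dimension $n$, and let $\Sigma\subset V$ be a subspace meeting every orbit. For $E$ in the family $\Gamma=\{k\Sigma\mid k\in K\}$ we put
\begin{equation}\label{E:R}
\cR f(E,x)\;=\;\int_{E^\perp}f(x+u)\,du,\qquad x\in E,\quad f\in\cS(V).
\end{equation}
Our main concern is the case in which $\Sigma$ is a generalized section in the sense of Gorodski, Olmos and Tojeiro \cite{GOT}. The planes $x+E^\perp$ then depend on exactly $n$ parameters. If $K=O(n)$ and $\Sigma$ is a line, they are the hyperplanes, and the range is given by the following theorem (see also \cite{GGV}, \cite{Lu}).

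\begin{theorem}[\cite{H65}]\label{T:classical}
An even Schwartz function $\varphi$ on $S^{n-1}\times\R$ is the Radon transform of a Schwartz function on $\R^n$ if and only if, for each $j\geq0$, the function $\omega\mapsto\int_\R\varphi(\omega,t)\,t^j\,dt$ is the restriction of a homogeneous polynomial of degree $j$.
\end{theorem}

Two transforms of higher rank have received particular attention. The first is Helgason's \emph{flat horocycle transform} (\cite{H80}, \cite{H92}, \cite{Go09}), for which $V$ is the tangent space of a symmetric space of noncompact type and $\Sigma$ is a Cartan subspace. Helgason's tangent space analysis \cite{H80} treats compactly supported functions through their $K$-types. Smooth functions on $V$ have been described by their restrictions to $\Sigma$ in the invariant case by Dadok \cite{Da}, and for a special class of $K$-types by Oda \cite{Oda}. To our knowledge, the range of the full Schwartz space has not been determined for general symmetric spaces of rank greater than one.

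The second is the \emph{matrix Radon transform}; see \cite{OR} for its history. Gonzalez and Kakehi \cite{GK2} characterized its range by differential equations in the overdetermined case. Petrov \cite{Pe} obtained range theorems for real matrices in several function spaces. We have not compared his conditions with ours in detail, and we claim no priority for the existence of a range description in that case.

The difficulty in higher rank is that the subspaces $E\in\Gamma$ meet each other along a stratified set, and not just at the origin. In principle one can test smoothness of the Fourier transform of $f$ by Glaeser's composite function theorem \cite{Gl}, but this requires solving a formal problem at every point of every stratum. Our main result, Theorem~\ref{T:main} below, says that only the \emph{walls} matter, that is, the strata of codimension one in $V/K$. Transversally to a wall the conditions are exactly those of Theorem~\ref{T:classical}. The result holds for every generalized section of every representation, and it holds order by order (Theorem~\ref{T:finite}).

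The key step is an estimate near the deeper strata (Proposition~\ref{P:global}). Derivatives in polar coordinates have powers of a Jacobian in their denominators. Along a line normal to the orbits this Jacobian has only real zeros, and almost every such line avoids the deeper strata. The estimate thus becomes a division problem in one variable.

In Section~\ref{S:examples} we write out the conditions for flat horocycles and for matrix planes, and show that the moment conditions at the origin cannot replace them. Section~\ref{S:further} treats compactly supported functions and overdetermined families.

\section{The Classical Moment Conditions, with Parameters.}

We first isolate the local step in Helgason's proof of Theorem~\ref{T:classical}, namely Taylor's formula in polar coordinates. A version with parameters was used by Gonzalez and Kakehi \cite{GK1} for affine Grassmann manifolds. We need it with a finite order of differentiability.

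We write $C^{r-1,1}$ for the class of $C^{r-1}$ functions whose derivatives of order $r-1$ are locally Lipschitz. Equivalently, the weak derivatives of order at most $r$ are locally bounded.

\begin{lemma}\label{L:classical}
Let $B$ be an open set in a Euclidean space, let $a,r\geq1$, and let $\Psi\in C^\infty(B\times S^{a-1}\times\R)$. Suppose that for all $j<r$ and $s\in B$, the function $\omega\mapsto\partial_\rho^j\Psi(s,\omega,0)$ is the restriction of a homogeneous polynomial of degree $j$ on $\R^a$. Then
$$
G(s,\eta)\;=\;\Psi(s,\eta/|\eta|,|\eta|),\qquad \eta\neq0,
$$
extends to a function of class $C^{r-1,1}$ on $B\times\R^a$.
\end{lemma}

\begin{proof}
Let $P_j(s,\cdot)$ be the polynomial in the hypothesis. Its coefficients are fixed linear combinations of its values at finitely many points of $S^{a-1}$, so they are smooth in $s$. Taylor's formula in $\rho$ gives
$$
G(s,\eta)\;=\;\sum_{j<r}\frac{P_j(s,\eta)}{j!}\;+\;|\eta|^r\,\Theta(s,\eta/|\eta|,|\eta|),
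$$
with $\Theta$ smooth on $B\times S^{a-1}\times\R$. As $\eta\to0$, a derivative of order $l\leq r$ of the last term is $O(|\eta|^{r-l})$, locally uniformly in $s$. Hence this term, extended by zero, is of class $C^{r-1,1}$.
\end{proof}

\section{The Range of the Radon Transform: Generalized Sections.}\label{S:range}

We begin with some consequences of the slice theorem and the principal orbit theorem (\cite{Br}). For $y\in V$ let $K_y$ be the isotropy group and $\nu_y=(\fk\cdot y)^\perp$ the normal space of the orbit. Since $\fk$ acts by skew maps,
\begin{equation}\label{E:normal}
y\in\nu_y,\qquad\text{and}\qquad v\in\nu_y\;\Longrightarrow\;v\in\nu_{y+tv}\quad(t\in\R).
\end{equation}
Write $\nu_y=\nu_y^0\oplus W_y$, where $\nu_y^0$ is the space of $K_y$-fixed vectors and $W_y$ is its orthogonal complement. The points whose isotropy group is conjugate to $K_y$ form a submanifold, the \emph{stratum} of $y$, whose normal space at $y$ is $W_y$. There are finitely many strata. If $c$ is the cohomogeneity of $K$ on $V$, and $c(y)$ that of $K_y$ on $W_y$, then
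\begin{equation}\label{E:cohom}
c\;=\;\dim\nu_y^0+c(y).
\end{equation}
Thus $c(y)$ is the codimension of the stratum in $V/K$.

We call $y$ \emph{regular} if $W_y=0$. The regular points form the open dense cone $\Vr$ of principal orbits. We call $z$ a \emph{wall point} if $c(z)=1$, that is, if $W_z\neq0$ and $K_z$ is transitive on its unit sphere. Near a wall point, all points off its stratum have the same orbit type, and so are regular. The set $Z=\{y\mid c(y)\geq2\}$ of remaining points is therefore closed. It is a finite union of submanifolds of codimension at least two in $V$.

A subspace $\Sigma\subset V$ is a \emph{generalized section} (a $k$-section in \cite{GOT}) if:
\begin{enumerate}
\item[(S1)] $\Sigma$ meets every orbit;
\item[(S2)] $\nu_y\subset\Sigma$ for every regular $y\in\Sigma$;
\item[(S3)] if $y\in\Sigma$ is regular and $ky\in\Sigma$, then $k\Sigma=\Sigma$.
\end{enumerate}
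A section of a polar representation is an example. So is the fixed space of a principal isotropy group in an arbitrary representation (\cite{GOT}, \S3).

Fix a generalized section $\Sigma$, and let $N\subset K$ be its stabilizer, so that $\Gamma\cong K/N$. The planes in \eqref{E:R} are parametrized by the vector bundle
$$
\Xi\;=\;\{(E,x)\mid E\in\Gamma,\ x\in E\}.
$$
The surjection $\theta:\Xi\to V$, $\theta(E,y)=y$, is the resolution studied in \cite{GS} and \cite{Ma}. Lemma~\ref{L:jacobian} below shows that $\theta^{-1}(\Vr)$ is dense in $\Xi$ and is mapped diffeomorphically onto $\Vr$. We write $E(y)$ for the unique member of $\Gamma$ containing the regular point $y$.

A function $\varphi$ belongs to $\cS(\Xi)$ if $(k,x)\mapsto\varphi(k\Sigma,kx)$ belongs to $\cS(K\times\Sigma)$. This means that it is smooth and that all its derivatives decrease rapidly in $x$, uniformly in $k$. The partial Fourier transform
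$$
\tph(E,y)\;=\;\int_E\varphi(E,x)\,e^{-i\ip{x}{y}}\,dx
$$
is an automorphism of $\cS(\Xi)$. If $\widehat f$ denotes the Fourier transform on $V$, Fubini's theorem gives the projection-slice formula
\begin{equation}\label{E:slice}
\widetilde{\cR f}\;=\;\widehat f\circ\theta .
\end{equation}
Hence $\cR:\cS(V)\to\cS(\Xi)$ is continuous and injective.

Let $z$ be a wall point and $w\in W_z$ a unit vector. For small $\epsilon>0$ the point $y=z+\epsilon w$ is regular. By \eqref{E:normal} and (S2), $E(y)$ contains $y$ and $w$. Conversely, a member of $\Gamma$ containing $z$ and $w$ contains $y$. So there is \emph{exactly one} $E(z,w)\in\Gamma$ containing $z$ and $w$. It depends smoothly on $(z,w)$ as $z$ varies in its stratum, because $\epsilon$ can be kept fixed locally. For $\varphi\in\cS(\Xi)$ and $E=E(z,w)$, put
\begin{equation}\label{E:moment}
\begin{aligned}
M_j\varphi(z,w)\;&=\;\int_{E}\varphi(E,x)\,\ip{x}{w}^j\,e^{-i\ip{x}{z}}\,dx\\
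&=\;i^j\,\frac{d^j}{d\rho^j}\,\tph(E,z+\rho w)\Big|_{\rho=0}.
\end{aligned}
\end{equation}
The moment condition of order $j$ is the following.

\medskip
\noindent$(H_j)$\quad{\it For every wall point $z$, the function $w\mapsto M_j\varphi(z,w)$ on the unit sphere of $W_z$ is the restriction of a homogeneous polynomial of degree $j$.}
\medskip

For the hyperplane transform the only wall point is $z=0$, and $W_0=V$, so this is the condition in Theorem~\ref{T:classical}. Let $\cS_H(\Xi)$ be the closed subspace of $\cS(\Xi)$ on which $(H_j)$ holds for all $j\geq0$. Our main result reads as follows.

\begin{theorem}\label{T:main}
Let $\Sigma$ be a generalized section of an orthogonal representation $V$ of a compact Lie group. Then $\cR$ is a topological isomorphism of $\cS(V)$ onto $\cS_H(\Xi)$.
\end{theorem}

We shall prove a more precise statement. For the hyperplane transform, finitely many moment conditions were related to decay by Madych and Solmon \cite{MS}. Let $\cS^r(V)$ be the space of functions of class $C^{r-1,1}$ whose weak derivatives of order at most $r$ are $O(|y|^{-l})$ for every $l$.

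\begin{theorem}\label{T:finite}
Let $\varphi\in\cS(\Xi)$ and $r\geq1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\varphi$ satisfies $(H_j)$ for $0\leq j<r$.
\item[(b)] $\tph=F\circ\theta$ for some $F\in\cS^r(V)$.
\end{enumerate}
In this case the inverse Fourier transform $f$ of $F$ is smooth, and all its derivatives are $O(|x|^{-r})$. If $r>n$, then $\cR f=\varphi$.
\end{theorem}

If (b) holds, then $M_j\varphi(z,w)=i^j(\partial_w^jF)(z)$ for $j<r$, which gives (a). For the converse, we define a smooth function on $\Vr$ by
\begin{equation}\label{E:F}
F(y)\;=\;\tph(E(y),y).
\end{equation}
We need two propositions about $F$. Their proofs are given in Section~\ref{S:smooth}.

\begin{proposition}\label{P:wall}
If $(H_j)$ holds for all $j<r$, then $F$ extends to a function of class $C^{r-1,1}$ on $V\setminus Z$.
\end{proposition}

\begin{proposition}\label{P:global}
Let $\varphi\in\cS(\Xi)$ and let $\alpha$ be a multi-index. Suppose that every wall point has a neighborhood on whose regular part $\partial^\alpha F$ is bounded. Then
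$$
\sup_{y\in\Vr}\,(1+|y|)^l\,|\partial^\alpha F(y)|\;<\;\infty\qquad\text{for every } l.
$$
\end{proposition}

Granting these, assume (a). Then $F$ is of class $C^{r-1,1}$ on $V\setminus Z$, and its derivatives of order at most $r$ are essentially bounded and rapidly decreasing. Almost every line parallel to a given coordinate axis misses $Z$. Integrating by parts along these lines, we see that those derivatives are the weak derivatives of $F$ on all of $V$. Hence $F$ extends to an element of $\cS^r(V)$. The identity $F\circ\theta=\tph$ holds on a dense set, and so everywhere. This proves (b).

For $|\alpha|\leq r$ and any $\beta$, the function $\partial^\alpha(y^\beta F)$ is integrable, so $x^\alpha\partial^\beta f$ is bounded. If $r>n$, then $\cR f(E,\cdot)$ is continuous and integrable, and \eqref{E:slice} gives $\cR f=\varphi$. This proves Theorem~\ref{T:finite}.

Finally, $\bigcap_r\cS^r(V)=\cS(V)$. Thus \eqref{E:slice} and Theorem~\ref{T:finite} show that $\cR\cS(V)=\cS_H(\Xi)$, and the open mapping theorem completes the proof of Theorem~\ref{T:main}.

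\section{Differential Operators and Normal Lines.}\label{S:diff}

In this section, we express derivatives on $V$ in the polar coordinates $(k,y)\in K\times\Sigma$, and study the denominators which appear. Nothing here depends on the propositions of Section~\ref{S:range}.

Let $\fn$ be the Lie algebra of $N$, choose a complement $\fm$ to $\fn$ in $\fk$, and let $P$ be the orthogonal projection onto $\Sigma^\perp$. For $y\in\Sigma$ define
$$
A_y:\fm\to\Sigma^\perp,\qquad A_yX=P(Xy).
$$
Note that $A_y$ is linear in $y$, and that $P(Xy)=0$ for $X\in\fn$. The first two parts of the next lemma belong to the known structure theory (\cite{GOT}, \cite{Ma}). The third expresses the fact, noted in \cite{GOT}, that $\Sigma^\perp$ is invariant under the shape operators of a principal orbit. We include the short proofs.

\begin{lemma}\label{L:jacobian}
Let $d=\dim\Sigma^\perp$.
\begin{enumerate}
\item[(i)] $A_y$ is invertible for regular $y\in\Sigma$. Thus, after a choice of bases, $J(y)=\det A_y$ is a homogeneous polynomial of degree $d$ on $\Sigma$ with no zeros in $\Sigma\cap\Vr$.
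\item[(ii)] $\theta:\theta^{-1}(\Vr)\to\Vr$ is a diffeomorphism, and $\Sigma\cap\Vr$ is dense in $\Sigma$.
\item[(iii)] If $y\in\Sigma$ and $v\in\nu_y$ are both regular, there are real numbers $t_1,\dots,t_d$ such that
$$
J(y+tv)\;=\;J(v)\prod_{i=1}^d(t-t_i).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (S2) we have $\Sigma^\perp\subset\fk\cdot y$, so $A_y$ is onto and the orbit $Ky$ is transversal to $\Sigma$. By (S3), $Ky\cap\Sigma=Ny$ and $K_y\subset N$. Taking tangent spaces gives $\fk\cdot y\cap\Sigma=\fn\cdot y$. Suppose that $A_yX=0$. Then $Xy=X'y$ for some $X'\in\fn$, and $X-X'$ lies in the Lie algebra of $K_y$. Hence $X\in\fm\cap\fn=0$.

(ii) By (S1) and (S3), a regular point lies in exactly one member of $\Gamma$. The differential of $\theta$ at $(\Sigma,y)$ is the map $(X,s)\mapsto Xy+s$ on $\fm\oplus\Sigma$, which is invertible exactly when $J(y)\neq0$. Together with (i) and equivariance, this proves the first assertion. A nonempty open set $O\subset\Sigma$ contains a point at which $J\neq0$. So $K\cdot O$ has interior points in $V$, and therefore meets $\Vr$. As $\Vr$ is invariant, $O$ meets it too.

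(iii) We have $v\in\Sigma$ by (S2), and $J(y+tv)=J(y)\det(I+tB)$ with $B=A_vA_y^{-1}$. For $e\in\Sigma^\perp$ choose $X_e\in\fk$ with $X_ey=e$. The $\fm$-component of $X_e$ is $A_y^{-1}e$, so $Be=P(X_ev)$. Therefore
$$
\ip{Be}{e'}-\ip{Be'}{e}\;=\;\ip{X_ev}{X_{e'}y}-\ip{X_{e'}v}{X_ey}\;=\;-\ip{v}{[X_e,X_{e'}]\,y}\;=\;0 .
$$
Thus $B$ is symmetric, and all zeros of $t\mapsto J(y+tv)$ are real. The coefficient of $t^d$ is $J(v)$, which is nonzero by (i).
\end{proof}

\begin{lemma}\label{L:derivatives}
Let $\varphi\in\cS(\Xi)$ and let $F$ be given by \eqref{E:F}. For each $\alpha$ there is $g_\alpha\in\cS(K\times\Sigma)$ such that
$$
J(y)^{2|\alpha|}\,(\partial^\alpha F)(ky)\;=\;g_\alpha(k,y),\qquad k\in K,\quad y\in\Sigma\cap\Vr .
$$
\end{lemma}

\begin{proof}
For $G\in C^\infty(\Vr)$ put $G^\sharp(k,y)=G(ky)$. Given $e\in V$ and a regular $y\in\Sigma$, we can write
$$
k^{-1}e=Xy+s,\qquad X=A_y^{-1}Pk^{-1}e\in\fm,\quad s\in\Sigma .
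$$
Then $(\partial_eG)(ky)$ is the derivative of $G^\sharp(k\exp tX,\,y+ts)$ at $t=0$. By Cramer's rule, $J(y)X$ and $J(y)s$ are polynomial in $y$ and smooth in $k$. Hence
$$
J\cdot(\partial_eG)^\sharp\;=\;D_eG^\sharp,
$$
where $D_e$ is a vector field on $K\times\Sigma$ with coefficients of this kind. In particular, $D_e$ preserves $\cS(K\times\Sigma)$. If $G^\sharp=J^{-m}g$, we obtain
$$
J^{m+2}\,(\partial_eG)^\sharp\;=\;J\,D_eg-m\,g\,D_eJ .
$$
The lemma follows by induction, starting from $g_0(k,y)=\tph(k\Sigma,ky)$.
\end{proof}

The next lemma is a linear case of the fact that generic horizontal geodesics avoid the strata of codimension at least two in the quotient; compare \cite{LT}.

\begin{lemma}\label{L:lines}
Let $O\subset V$ be open, nonempty and $K$-invariant. For a dense set of $y\in\Vr$, there is $v\in\nu_y\cap O$ such that the line $y+\R v$ misses $Z$.
\end{lemma}

\begin{proof}
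The manifold $\cN=\{(y,v)\mid y\in\Vr,\ v\in\nu_y\}$ has dimension $n+c$. For a stratum $S\subset Z$, let $\cN_S=\{(z,v)\mid z\in S,\ v\in\nu_z\}$. By \eqref{E:cohom},
$$
\dim\cN_S\;=\;n-\dim W_z+\dim\nu_z\;=\;n+\dim\nu_z^0\;\leq\;n+c-2 .
$$
By \eqref{E:normal}, the map $(z,v,t)\mapsto(z-tv,v)$ sends the open subset of $\cN_S\times\R$ on which $z-tv$ is regular into $\cN$. Its image contains every pair $(y,v)\in\cN$ whose line meets $S$. This image has measure zero in $\cN$, since $\dim(\cN_S\times\R)<n+c$. Hence the pairs whose line misses $Z$ are dense in $\cN$.

Each $\nu_y$ meets each orbit, namely at a point of the orbit where $\ip{\cdot}{y}$ is maximal. So the open set $\{(y,v)\in\cN\mid v\in O\}$ projects onto $\Vr$. The projection of a dense subset of this open set is dense in $\Vr$.
\end{proof}

\section{Smoothness of $F$.}\label{S:smooth}

We now prove the two propositions of Section~\ref{S:range}.

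\medskip
\noindent{\bf Proof of Proposition~\ref{P:wall}.}
Let $z_0$ be a wall point and $a=\dim W_{z_0}$. Parametrize its stratum near $z_0$ by $z(s)$, $s\in B$, with $z(0)=z_0$. Choose linear isometries $\iota_s:\R^a\to W_{z(s)}$ depending smoothly on $s$. After shrinking $B$, the map
\begin{equation}\label{E:chart}
(s,\eta)\;\longmapsto\;z(s)+\iota_s\eta,\qquad s\in B,\quad|\eta|<\epsilon,
\end{equation}
is a chart of $V$ in which the regular points are those with $\eta\neq0$. Put
$$
\Psi(s,\omega,\rho)\;=\;\tph\bigl(E(z(s),\iota_s\omega),\;z(s)+\rho\,\iota_s\omega\bigr).
$$
This function is smooth on $B\times S^{a-1}\times\R$, and it equals $F(z(s)+\rho\,\iota_s\omega)$ for $0<\rho<\epsilon$. By \eqref{E:moment} and $(H_j)$, it satisfies the hypothesis of Lemma~\ref{L:classical}. Hence $F$ has an extension of class $C^{r-1,1}$ near $z_0$. These local extensions agree on overlaps, because $\Vr$ is dense. \qed
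\medskip

For the second proposition we need a division estimate whose constant does not depend on the position of the zeros. We write $\|g\|_D=\max_{j\leq D}\sup_{|t|\leq1}|g^{(j)}(t)|$.

\begin{lemma}\label{L:division}
Let $q$ be a monic polynomial of degree $D$ with only real zeros and with $q(0)\neq0$. Let $g\in C^\infty(\R)$, and suppose that $g/q$ is bounded in a punctured neighborhood of each zero of $q$. Then $|g(0)/q(0)|\leq\|g\|_D$.
\end{lemma}

\begin{proof}
At each zero of $q$, the function $g$ vanishes to at least the same order as $q$. If a smooth function $h$ vanishes at $\tau\in[-1,1]$, then
$$
h_1(t)\;=\;\frac{h(t)}{t-\tau}\;=\;\int_0^1h'(\tau+\sigma(t-\tau))\,d\sigma,
$$
so $h_1$ is smooth and $\|h_1\|_{l-1}\leq\|h\|_l$. Divide $g$ successively by those linear factors of $q$ whose zeros lie in $[-1,1]$. The quotient is bounded on $[-1,1]$ by $\|g\|_D$. Each remaining factor of $q$ has modulus greater than $1$ at $t=0$.
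\end{proof}

\medskip
\noindent{\bf Proof of Proposition~\ref{P:global}.}
Choose an open ball $O'$ in $\Sigma$ whose closure consists of regular vectors of norm less than $1$, and put $O=K\cdot O'$. The set $O$ is open by Lemma~\ref{L:jacobian}(ii). By (S3), $O\cap\Sigma=N\cdot O'$, which lies in a compact subset of $\Sigma\cap\Vr$. Hence there is $\delta>0$ with
\begin{equation}\label{E:delta}
|J(v)|\geq\delta,\qquad|v|<1\qquad\text{for all } v\in O\cap\Sigma .
\end{equation}

Let $m=2|\alpha|$, and let $g_\alpha$ be as in Lemma~\ref{L:derivatives}. We first observe:
\begin{enumerate}
\item[$(*)$] If $k_0\in K$ and $y_0\in\Sigma\setminus Z$, then $g_\alpha/J^m$ is bounded on the part of a neighborhood of $(k_0,y_0)$ where $J\neq0$.
\end{enumerate}
Indeed, $k_0y_0$ is a regular point or a wall point, so $\partial^\alpha F$ is bounded on the regular points near it. On the set $J\neq0$, the function $g_\alpha/J^m$ is continuous, and it equals $(\partial^\alpha F)(ky)$ on a dense subset by Lemma~\ref{L:jacobian}(ii). This gives $(*)$.

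Now take a point of the dense set in Lemma~\ref{L:lines}, and write it as $ky$ with $y\in\Sigma$ regular. Write the corresponding direction as $kv$. Then $v\in\nu_y\subset\Sigma$, $v\in O$, and the line $y+\R v$ misses $Z$. By Lemma~\ref{L:jacobian}(iii),
$$
J(y+tv)^m\;=\;J(v)^m\,q(t),
$$
where $q$ is monic of degree $md$, has only real zeros, and $q(0)\neq0$. Put $g(t)=g_\alpha(k,y+tv)$. By $(*)$, the pair $g,q$ satisfies the hypothesis of Lemma~\ref{L:division}. Therefore
$$
|(\partial^\alpha F)(ky)|\;=\;|J(v)|^{-m}\,\Bigl|\frac{g(0)}{q(0)}\Bigr|\;\leq\;\delta^{-m}\,\|g\|_{md}.
$$
Using \eqref{E:delta} once more, we get
$$
|(\partial^\alpha F)(ky)|\;\leq\;C\,\max_{|\beta|\leq md}\ \sup_{y'\in\Sigma,\ |y'-y|\leq1}\,|\partial_{y'}^\beta g_\alpha(k,y')|,
$$
with $C$ independent of $k$ and $y$. Since $g_\alpha\in\cS(K\times\Sigma)$, the right side is at most $C_l(1+|y|)^{-l}$ for every $l$. This bound holds on a dense subset of $\Vr$, and by continuity on all of $\Vr$. \qed

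\section{Flat Horocycles and Matrix Planes.}\label{S:examples}

Let $G$ be a connected noncompact semisimple Lie group with finite center. Let $\fg=\fk+\fp$ be a Cartan decomposition, $K$ the corresponding maximal compact subgroup, and $\fa\subset\fp$ a maximal abelian subspace. Then $\fa$ is a generalized section for the adjoint action of $K$ on $\fp$, and its stabilizer is the normalizer $M'$ of $\fa$ in $K$. The flat horocycle transform is
$$
\cR f(k,H)\;=\;\int_{\fp\ominus\fa}f(k(H+Y))\,dY,\qquad k\in K,\quad H\in\fa .
$$
Here $\cS(\Xi)$ consists of the $\varphi\in\cS(K\times\fa)$ with $\varphi(km',H)=\varphi(k,m'H)$ for all $m'\in M'$.

For a root $\alpha$ of $(\fg,\fa)$, put $\fp_\alpha=\fp\cap(\fg_\alpha+\fg_{-\alpha})$. For simple $\alpha$, let $\fa_\alpha=\ker\alpha$, let $e_\alpha\in\fa$ be a unit normal to $\fa_\alpha$, and let $K^\alpha$ be the centralizer of $\fa_\alpha$ in $K$. The group $K^\alpha$ is transitive on the unit sphere of
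$$
\fp^\alpha\;=\;\R e_\alpha+\fp_\alpha+\fp_{2\alpha}.
$$

\begin{theorem}\label{T:flat}
A function $\varphi\in\cS(\Xi)$ is the flat horocycle transform of a function in $\cS(\fp)$ if and only if the following holds. For every simple root $\alpha$, and all $k\in K$, $u\in\fa_\alpha$ and $j\geq0$, there is a homogeneous polynomial $Q$ of degree $j$ on $\fp^\alpha$ such that
\begin{equation}\label{E:flat}
\int_\R\varphi(kh,\,u+te_\alpha)\,t^j\,dt\;=\;Q(he_\alpha),\qquad h\in K^\alpha .
\end{equation}
\end{theorem}

\begin{proof}
For $H\in\fa$, let $\fa(H)$ be the intersection of the root hyperplanes containing $H$ (and $\fa(H)=\fa$ if there are none). By the standard structure theory (\cite{H78}, Ch.~VII), $\nu_H$ is the centralizer of $H$ in $\fp$, the group $K_H$ is the centralizer of $\fa(H)$ in $K$, and $\nu_H^0=\fa(H)$. So \eqref{E:cohom} gives $c(H)=\dim\fa-\dim\fa(H)$.

It follows that the wall points are the points $z=kH$, where $H$ lies in $\fa_\alpha$ for a simple root $\alpha$ and in no other root hyperplane. For such a point $W_z=k\fp^\alpha$. The unit vectors of $W_z$ are $w=khe_\alpha$ with $h\in K^\alpha$, and $E(z,w)=kh\fa$. Hence
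$$
M_j\varphi(z,w)\;=\;\int_{\fa_\alpha}e^{-i\ip{u}{H}}\int_\R\varphi(kh,\,u+te_\alpha)\,t^j\,dt\,du .
$$
The functions $h\mapsto Q(he_\alpha)$ form a finite-dimensional subspace of $C(K^\alpha)$, and the admissible $H$ are dense in $\fa_\alpha$. Apply the functionals annihilating this subspace, and use the injectivity of the Fourier transform on $\fa_\alpha$. We find that $(H_j)$ is equivalent to \eqref{E:flat}. Theorem~\ref{T:main} now applies.
\end{proof}

By Theorem~\ref{T:classical}, condition \eqref{E:flat} says that $(he_\alpha,t)\mapsto\varphi(kh,u+te_\alpha)$ is an ordinary Radon transform on $\fp^\alpha$. The range problem in arbitrary rank is thus reduced to the hyperplane case.

Next let $\F=\R$, $\mathbb C$ or $\mathbb H$, let $p>m\geq1$, and let $V=\F^{p\times m}$ with $\ip{x}{y}=\operatorname{Re}\operatorname{tr}x^*y$. The unitary group $K=U(p,\F)$ acts on the left. The strata are the sets of matrices of given rank. At a matrix $z$ of rank $l$ we have
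$$
W_z=\{x\mid z^*x=0,\ xz^*=0\}\cong\F^{(p-l)\times(m-l)},\qquad K_z\cong U(p-l,\F).
$$
So the regular points have rank $m$, and the wall points have rank $m-1$.

The matrices whose last $p-m$ rows vanish form a generalized section. The associated transform is
$$
\cR f(\xi,t)\;=\;\int_{\xi^*x=t}f(x),
$$
where $\xi\in\F^{p\times m}$ is an orthonormal $m$-frame and $t\in\F^{m\times m}$. The space $\cS(\Xi)$ consists of the Schwartz functions with $\varphi(\xi\gamma,\gamma^*t)=\varphi(\xi,t)$ for all $\gamma\in U(m,\F)$.

\begin{theorem}\label{T:matrix}
A function $\varphi\in\cS(\Xi)$ lies in $\cR\cS(\F^{p\times m})$ if and only if the following holds. For every orthonormal $(m-1)$-frame $\zeta$ in $\F^p$, every unit vector $b\in\F^m$, every $s\in\F^{(m-1)\times m}$ with $sb=0$, and every $j\geq0$, the integral
$$
\int_{\F^{m-1}}\int_{\F^{1\times m}}\varphi\left((\zeta,\omega),\begin{pmatrix}s+ub^*\\ \tau\end{pmatrix}\right)(\operatorname{Re}\tau b)^j\,d\tau\,du,
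$$
as a function of the unit vector $\omega\in\zeta^\perp$, is the restriction of a homogeneous polynomial of degree $j$ on the real vector space $\zeta^\perp$.
\end{theorem}

\begin{proof}
The wall points are $z=\zeta\sigma$, where $\sigma$ has rank $m-1$ and $\sigma b=0$ for a unit vector $b$. The unit vectors of $W_z$ are $w=\omega b^*$. The space $E(z,w)$ consists of the matrices $x=\zeta(s+ub^*)+\omega\tau$ with $sb=0$. For such $x$,
$$
\ip{x}{w}=\operatorname{Re}\tau b,\qquad\ip{x}{z}=\ip{s}{\sigma}.
$$
Thus $M_j\varphi(z,w)$ is the Fourier transform in $s$, evaluated at $\sigma$, of the integral in the statement. Matrices of rank $m-1$ are dense in $\{\sigma\mid\sigma b=0\}$, so we conclude as in Theorem~\ref{T:flat}.
\end{proof}

We return to a general $\Sigma$. The most direct analogue of Theorem~\ref{T:classical} would be the following condition at the origin.

\medskip
\noindent$(C)$\quad{\it For each $j\geq0$ there is a homogeneous polynomial $P_j$ of degree $j$ on $V$ with}
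$$
\int_E\varphi(E,x)\,\ip{x}{y}^j\,dx\;=\;P_j(y),\qquad(E,y)\in\Xi .
$$

Call a wall point $z$ \emph{essential} if $E(z,w)$ is not independent of $w$. At a wall point which is not essential, the conditions $(H_j)$ hold automatically, by \eqref{E:moment}. At an essential one, no order can be omitted.

\begin{proposition}\label{P:sharp}
Let $z$ be an essential wall point, $\Omega$ a neighborhood of $z$, and $r\geq0$. There is $\varphi\in\cS(\Xi)$, with $\tph$ supported in $\theta^{-1}(\Omega)$, which satisfies $(H_j)$ for all $j<r$ and violates $(H_r)$ at $z$. If $z\neq0$, then $\varphi$ can be chosen to satisfy $(C)$ as well.
\end{proposition}

\begin{proof}
Choose $w_1,w_2$ with $E(z,w_1)\neq E(z,w_2)$. Since $E(z,w)=E(z,-w)$, we have $\dim W_z\geq2$. Use the chart \eqref{E:chart} centered at $z$, with $\iota_0$ sending the first basis vector to $w_1$. Let $\chi\in C_c^\infty(\Omega)$ be supported in this chart, with $\chi(z)=1$. Let $\psi\in C^\infty(\Gamma)$ equal $1$ at $E(z,w_1)$ and vanish near $E(z,w_2)$. Define $\varphi$ by
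$$
\tph(E,y)\;=\;\psi(E)\,\chi(y)\,\eta_1(y)^r .
$$
By \eqref{E:moment}, $M_j\varphi$ vanishes identically for $j<r$, while
$$
M_r\varphi(z,w)\;=\;i^r\,r!\;\psi(E(z,w))\,\ip{w}{w_1}^r .
$$
This function vanishes near $w_2$ but not at $w_1$. The sphere is connected, so the function is not the restriction of a polynomial. If $z\neq0$, take $\chi=0$ near the origin; then $(C)$ holds with all $P_j=0$.
\end{proof}

For flat horocycles and for matrix planes, every wall point is essential. The wall points are nonzero when $\dim\fa\geq2$, respectively $m\geq2$. In these cases, therefore, $(C)$ does not describe the range on the Schwartz space.

\section{Compact Supports and Overdetermined Transforms.}\label{S:further}

For compactly supported functions the situation is different: there $(C)$ implies all the conditions along the walls. The following consequence of Theorem~\ref{T:main} should be compared with the Paley--Wiener theorems of \cite{H80} and \cite{Pe} for the two examples above.

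\begin{theorem}\label{T:support}
Let $L\subset V$ be compact and convex, and let $\varphi\in C^\infty(\Xi)$. Then $\varphi=\cR f$ for a smooth function $f$ supported in $L$ if and only if $\varphi$ vanishes on all planes disjoint from $L$ and satisfies $(C)$.
\end{theorem}

\begin{proof}
Necessity is clear, with $P_j(y)=\int_Vf(x)\ip{x}{y}^j\,dx$. Conversely, the first condition makes $\varphi$ compactly supported. We may therefore expand the exponential in \eqref{E:moment}. Differentiating $(C)$ along $z+\rho w$, we obtain
$$
M_j\varphi(z,w)\;=\;\sum_{l=0}^\infty\frac{(-i)^l}{(j+l)!}\,(\partial_w^jP_{j+l})(z).
$$
Each term is a homogeneous polynomial of degree $j$ in $w$. These polynomials form a finite-dimensional space, so $(H_j)$ holds. By Theorem~\ref{T:main}, $\varphi=\cR f$ with $f\in\cS(V)$.

Every hyperplane has its normal in some $E\in\Gamma$, and is then a union of planes $x+E^\perp$. Hence $f$ has integral zero over every hyperplane disjoint from $L$. Helgason's support theorem for convex sets (\cite{H99}, Ch.~I, \S2) states that a Schwartz function with this property vanishes outside $L$.
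\end{proof}

Finally, let $\Pi\subset V$ be any subspace containing $\Sigma$. Define $\Gamma'$, $\Xi'$, $\cS(\Xi')$ and $\cR'$ as before, with $\Pi$ in place of $\Sigma$. We call $\varphi\in\cS(\Xi')$ \emph{consistent} if
$$
\tph(E,y)=\tph(E',y)\qquad\text{whenever } E,E'\in\Gamma'\text{ and }y\in E\cap E'.
$$
For consistent $\varphi$, the moment $M_j\varphi(z,w)$ may be computed from \eqref{E:moment} with any $E\in\Gamma'$ containing $z$ and $w$.

\begin{theorem}\label{T:over}
A function $\varphi\in\cS(\Xi')$ belongs to $\cR'\cS(V)$ if and only if it is consistent and satisfies $(H_j)$ for all $j$. Suppose moreover that for each wall point $z$ and all $w,w'\in W_z$, some member of $\Gamma'$ contains $z$, $w$ and $w'$. Then consistency alone characterizes the range.
\end{theorem}

\begin{proof}
Necessity follows from the projection-slice formula. If $\varphi$ is consistent, then $\tph(E,y)=F(y)$ for a function $F$ on $V$. Since $F(ky)=\tph(k\Pi,ky)$ for $y\in\Sigma$, we have $F\circ\theta\in\cS(\Xi)$. If $(H_j)$ holds for all $j$, Theorem~\ref{T:main} gives $f\in\cS(V)$ with $\widehat f\circ\theta=F\circ\theta$. Thus $\widehat f=F$, and $\cR'f=\varphi$.

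Under the additional hypothesis, $F$ is smooth on $z+T$ for every subspace $T\subset W_z$ of dimension at most two. So the function $w\mapsto\partial_\rho^jF(z+\rho w)|_{\rho=0}$ on $W_z$ is a homogeneous polynomial of degree $j$ on each such $T$. It is then a polynomial of degree at most $j$ on every affine line. By Lagrange interpolation in each variable, it is a polynomial on $W_z$. Hence $(H_j)$ holds.
\end{proof}

The additional hypothesis holds for the $k$-plane transform on $\R^n$ with $k<n-1$, and for the overdetermined matrix transforms. This agrees with the absence of moment conditions in the range theorems of \cite{Go91} and \cite{GK2}. It also holds for the tridiagonal matrices in the space of real symmetric $p\times p$ matrices, with $K=O(p)$ acting by conjugation. There a wall point $z$ has exactly one multiple eigenvalue, which is double, and $W_z$ consists of the traceless symmetric maps of its eigenplane. All of $z+W_z$ is tridiagonal in an eigenbasis which begins with a basis of that plane.

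\end{document}
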